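# A Short Analysis of Online Matching with Convex Delay Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Min-cost Perfect Matching with Delays (MPMD), requests arrive online and must be paired so as to minimize distance plus waiting cost. Liu, Pan, Wang and Wattenhofer gave a deterministic algorithm that is $O(k)$-competitive on $k$-point uniform metrics when waiting for time $t$ costs $t^\alpha$, $\alpha>1$. We give a short, self-contained proof of this theorem for the same algorithm. It rests on one parity lemma about sets of points and one elementary inequality. The proof extends to every convex cost function that satisfies a doubling condition, and it yields $O(k\Delta)$ on metrics of aspect ratio $\Delta$. We also derive the known deterministic and randomized lower bounds from a single argument.

## 1 Introduction

A platform that pairs its users can often find a better partner by letting a user wait. Emek, Kutten and Wattenhofer [9] modeled this trade-off as the MPMD problem. Requests appear over time in a metric space, and each matched pair pays its distance together with a penalty for the two waiting times.

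Liu, Pan, Wang and Wattenhofer [11, 12] studied convex penalties, which describe users who grow impatient. An algorithm can then no longer leave one request waiting for the benefit of the others. They designed a deterministic algorithm $\mathcal A$, recalled in Section 4.2, and proved the following main result. Here $f$-MPMD denotes the problem with time cost function $f$.

**Theorem 1** ([12, Theorem 1]). *Let $f(t)=t^\alpha$ with constant $\alpha>1$. On every $k$-point uniform metric space, $\mathcal A$ is $O(k)$-competitive for $f$-MPMD.*

The proof in [12] takes eleven lemmas. It makes three separate parity arguments, tracks costs through inequalities on $f$ and $f^{-1}$, distinguishes good, bad and native matches, and splits the optimum cost between an exceptional set of times and its complement. We prove Theorem 1, with no additive term, in four short lemmas. Three changes make this possible.

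- We compare the online and offline parities on *sets* of points. The three parity arguments [12, Lemmas 3, 5, 8] then become one.
- We use the inequality $f(x+y)\le\frac32f(x)+Cf(y)$, which can simply be summed over requests. It replaces the analytic estimates [12, Lemmas 1, 2, 10] and the truncated costs.
- When a point starts a match although its parity was right, we charge the match to that point rather than to the current round of the algorithm. No distinction between good, bad and native matches is needed.

The bound of Theorem 1 is tight. For completeness we also give a brief joint proof of the two lower bounds in [12]. It is independent of the proof of Theorem 1.

**Theorem 2** (cf. [12, Theorems 3 and 4]). *Let $f$ be nondecreasing and unbounded, with $f(0)=f'(0)=0$. For $f$-MPMD on a $k$-point uniform metric space, deterministic algorithms have competitive ratio at least $k-1$. Randomized algorithms have competitive ratio at least $\sum_{j=1}^{k-1}1/j$ against oblivious adversaries.*

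## 2 Related Work

For linear time cost on $k$-point metrics, Emek et al. [9] gave the first polylogarithmic randomized algorithm. Azar, Chiplunkar and Kaplan [3] improved the ratio to $O(\log k)$, and Ashlagi et al. [2] proved a lower bound of $\Omega(\log k/\log\log k)$. The algorithm of [3] has constant ratio on uniform metrics. In terms of the number $m$ of requests, the deterministic ratio was reduced to $O(m)$ in [6], to $O(\log^5m)$ in [8], and recently to $O(\log m)$ in [1]. Concave time costs and their generalizations are treated in [4, 5, 7].

For convex time costs, the closest work is that of Liu et al. [11, 12]. The algorithm, the notion of an aligned point, the plan of bounding the optimum round by round, the pigeonhole step in our Lemma 4, and the request streams in Section 5 are all theirs. Parities of sets of points appear earlier in the tree algorithm of [3].

Gan, Sun and Umboh [10] obtained a constant ratio on uniform metrics for convex monotone polynomials with $f'(0)>0$, a class that excludes the monomials of Theorem 1. Like [12], they use the fact that a request with no possible partner forces the optimum to wait too. This is case (c) of our Lemma 1. We know of no proof of Theorem 1 other than the one in [11, 12].

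## 3 Preliminaries

### 3.1 Problem Statement

Let $V$ be a set of $k$ points, any two at distance $\delta>0$. An instance is an even number of requests, each with a location in $V$ and an arrival time, at which it is revealed. An algorithm must eventually match all requests in pairs. A pair incurs a *space cost* equal to the distance between its locations. A request that waits for time $t$ incurs a *time cost* $f(t)$, which we regard as accruing while it waits.

Let $\mathcal A^*$ be an optimum offline algorithm. We write $\mathrm{ALG}$ and $\mathrm{OPT}$ for the total costs of the online algorithm and of $\mathcal A^*$. The online algorithm is *$a$-competitive* if $\mathrm{ALG}\le a\cdot\mathrm{OPT}+b$ on all instances, for some $b$ independent of the instance. For a randomized algorithm, $\mathrm{ALG}$ is the expected cost.

Requests with equal arrival times are presented to the algorithm one by one; [12] assumes distinct arrival times. Arrivals and matches that occur at the same instant are listed in a fixed order, and the words "before" and "during" refer to that order.

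### 3.2 Notation and Terminology

A request is *pending* under an algorithm from its arrival until that algorithm matches it. Unless stated otherwise, the algorithm meant is $\mathcal A$. A match is *internal* if its two requests have the same location, and *external* otherwise.

A set $S\subseteq V$ is *aligned* at a given moment if the numbers of requests pending in $S$ under $\mathcal A$ and under $\mathcal A^*$ have the same parity. A point $v$ is aligned if $\{v\}$ is, and *misaligned* otherwise. Two facts are immediate.

- All points start aligned. The status of $v$ flips exactly when one of the two algorithms makes an external match involving $v$.
- The set $V$ is always aligned. Hence the complement of a set of aligned points is aligned.

For $f(t)=t^\alpha$ there is a constant $C=C(\alpha)\ge1$ such that, for all $x,y\ge0$,

$$f(x)+f(y)\;\le\; f(x+y)\;\le\;\tfrac32f(x)+Cf(y). \tag{1}$$

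The first inequality holds because $f$ is convex and $f(0)=0$. For the second, put $\eta=(3/2)^{1/\alpha}-1$ and $C=(1+1/\eta)^\alpha$. If $y\le\eta x$, then $f(x+y)\le\frac32f(x)$. Otherwise $x<y/\eta$, and $f(x+y)\le Cf(y)$.

## 4 Algorithm and Analysis

### 4.1 Basic Ideas

The algorithm keeps a timer at each point and a set $\Psi$ of points that it believes to be aligned. As the timer at $v$ grows, a request at $v$ accepts partners from a growing set: first $\{v\}$, then $V\setminus\Psi$ (if $v\notin\Psi$), and finally $V$. While the request waits, it is alone in that set and nothing arrives there. If the set is aligned, $\mathcal A^*$ must have a request waiting there for just as long.

We use this observation once for each set. With $\{v\}$, it shows that the beliefs of the algorithm are rarely wrong. With $V\setminus\Psi$, it shows that $\mathcal A^*$ pays $\Omega(\delta)$ for every round of $2k$ external matches in which they are right. With $V$, it shows that $\mathcal A^*$ pays for large timer values.

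### 4.2 Algorithm Description

The following is algorithm $\mathcal A$ of [12]. Each point $v$ has a *timer* $z_v$, initially $0$, which records the time cost accrued by requests at $v$ since its last reset. The execution is divided into *rounds*. A round starts with $\Psi=\emptyset$ and ends with its $2k$-th external match. At every moment, $\mathcal A$ applies the following operations until neither is possible.

1. Match two pending requests at the same point.
2. Match pending requests at distinct points $v$ and $u$, provided that
$$z_v\ge2\delta,\qquad\text{or}\qquad z_v\ge\delta\ \text{ and }\ u,v\notin\Psi.$$
We say that $v$ *initiates* the match. Reset $z_u$ and $z_v$ to $0$. Unless both points lie in $\Psi$, replace $\Psi$ by $(\Psi\setminus\{u\})\cup\{v\}$.

*Priority rule.* Operation 1 precedes Operation 2. In Operation 2, pairs with both points outside $\Psi$ go first. Other ties are broken arbitrarily.

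Since $f$ is unbounded, $\mathcal A$ eventually matches every request.

### 4.3 Competitive Analysis

#### 4.3.1 Notation

Fix an instance. For $S\subseteq V$ and a period $J$, let $c^*(S,J)$ be the cost that $\mathcal A^*$ pays in $S$ during $J$. This is the time cost accrued during $J$ by requests located in $S$, plus $\delta/2$ for each such request that $\mathcal A^*$ matches externally during $J$. The function $c^*$ is additive in both arguments, and its total is $\mathrm{OPT}$.

The resets of $z_v$ divide time into the *phases* of $v$. No request is pending at $v$ when a phase begins. We write $z(\phi)$ for the final timer value of a phase $\phi$.

Let $J$ be a period inside a phase of $v$. The *waits* of $J$ are the open intervals that the individual requests at $v$ spend pending during $J$. They are pairwise disjoint, by Operation 1. Put
$$w(J)=\sum_{I\text{ a wait of }J}f(|I|).$$
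For a whole phase, $w(\phi)=z(\phi)$.

An external match of $\mathcal A$ is a *mistake* if its initiator is aligned just before the match. A round is *complete* if it has $2k$ external matches.

#### 4.3.2 Competitive Ratio of the Algorithm

We begin with the parity lemma.

**Lemma 1.** *Let a request $\rho$ at $v$ be pending throughout an open interval $I$, and let $S$ be one of the following sets:*

- *(a) $S=\{v\}$;*
- *(b) $S=V\setminus\Psi$, provided that $I$ lies in one round and that $v\notin\Psi$ and $z_v\ge\delta$ throughout $I$;*
- *(c) $S=V$, provided that $z_v\ge2\delta$ throughout $I$.*

*Then, throughout $I$, the set $S$ is constant and $\rho$ is the only request pending in it. If $S$ is also aligned throughout $I$, then $c^*(S,I)\ge f(|I|)$.*

*Proof.* In each case $\mathcal A$ is allowed to match $\rho$ with any other request pending in $S$. Just after $I$ begins no operation applies, so $\rho$ is alone in $S$. Until a request arrives in $S$, it stays alone and $S$ stays the same. Indeed, in case (b), a match that changes $\Psi$ uses a request outside $\Psi$, and the only such request is $\rho$.

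Suppose that a request arrives in $S$ during $I$. The first one to do so forms with $\rho$ the only pair in $S$. By the priority rule this pair is matched at once, a contradiction. So nothing arrives in $S$ during $I$, and the first claim follows.

If $S$ is aligned, then $\mathcal A^*$ has an odd number of requests pending in $S$ just before $I$ ends. Take one of them. It had already arrived when $I$ began; let $x\ge0$ be its age at that time. During $I$ it accrues $f(x+|I|)-f(x)\ge f(|I|)$, by (1). ∎

The next lemma relates the growth of a timer to the lengths of the waits.

**Lemma 2.** *If $z_v$ grows from $a$ to $b$ during a period $J$ inside one phase of $v$, then $b\le\frac32a+C\,w(J)$.*

*Proof.* For each request $\rho$ arriving at $v$ in this phase, let $x_\rho$ and $y_\rho$ be the time it waits before $J$ and during $J$. Then $a=\sum f(x_\rho)$, $w(J)=\sum f(y_\rho)$ and $b=\sum f(x_\rho+y_\rho)$. Sum the second inequality of (1) over $\rho$. ∎

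We now use the three cases of Lemma 1 in turn. By case (a), if $v$ is aligned during all waits of one of its phases $\phi$, then

$$z(\phi)=w(\phi)\le c^*(\{v\},\phi). \tag{2}$$

**Lemma 3.** *Algorithm $\mathcal A$ makes at most $2\,\mathrm{OPT}/\delta$ mistakes.*

*Proof.* Consider a mistake initiated by $v$, and let $\phi$ be the phase of $v$ that it ends. If $\mathcal A^*$ makes an external match involving $v$ during $\phi$, then $c^*(\{v\},\phi)\ge\delta/2$. Otherwise the status of $v$ is constant in $\phi$ up to the mistake, so $v$ is aligned during all waits of $\phi$. Then (2) gives $c^*(\{v\},\phi)\ge z(\phi)\ge\delta$. Distinct mistakes give distinct pairs $(v,\phi)$, so these costs sum to at most $\mathrm{OPT}$. ∎

Lemma 3 holds even when a phase spans several rounds. This matters because timers are not reset between rounds. (The corresponding step, [12, Lemma 4], uses an estimate stated only for phases contained in one round.)

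**Lemma 4.** *If a complete round $\pi$ contains no mistake, then $c^*(V,\pi)\ge\delta/(2C)$.*

*Proof.* We may assume that $\mathcal A^*$ makes no external match during $\pi$, since otherwise $c^*(V,\pi)\ge\delta$.

We claim that all points of $\Psi$ are aligned throughout $\pi$. Initially $\Psi=\emptyset$. Suppose that the claim holds just before $v$ initiates a match with $u$. The match is not a mistake, so $v$ is misaligned, and therefore $v\notin\Psi$. After the match, $v$ is aligned and lies in $\Psi$, while $u$ lies outside $\Psi$. No other point is affected, so the claim persists. In particular, $V\setminus\Psi$ is aligned throughout $\pi$.

Each such match raises $|\Psi|$ by one if $u\notin\Psi$. If $u\in\Psi$, the match leaves $|\Psi|$ unchanged and requires $z_v\ge2\delta$; call it a *swap*. Since $u$ always ends up outside $\Psi$, we have $|\Psi|\le k-1$. Hence at least $k+1$ of the $2k$ matches are swaps, and some point $v$ initiates two swaps.

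Let $\phi$ be the phase of $v$ that ends with the second of these. It lies inside $\pi$. The membership of $v$ in $\Psi$ cannot change within $\phi$, so $v\notin\Psi$ until that swap. Let $J\subseteq\phi$ be the period in which $z_v$ grows from $\delta$ to $2\delta$. Lemma 1(b) applies to every wait of $J$, so $w(J)\le c^*(V,\pi)$. By Lemma 2,
$$2\delta\le\tfrac32\delta+C\,c^*(V,\pi).\qquad∎$$

**Proof of Theorem 1.** We show that $\mathrm{ALG}\le74\,Ck\cdot\mathrm{OPT}$.

*Space cost.* Let $N$ be the number of external matches of $\mathcal A$. By Lemma 3, at most $2\,\mathrm{OPT}/\delta$ rounds contain a mistake. By Lemma 4, there are at most $2C\,\mathrm{OPT}/\delta$ other complete rounds. Only the last round is incomplete, so the space cost is
$$\delta N\le2k\,(4C\cdot\mathrm{OPT}+\delta). \tag{3}$$

*Time cost.* The time cost is the sum of $z(\phi)$ over all $2N+k$ phases. If $z(\phi)>2\delta$, let $J_\phi$ be the part of $\phi$ after the timer reaches $2\delta$. Lemma 2 gives $z(\phi)\le3\delta+C\,w(J_\phi)$.

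Lemma 1(c) applies to every wait $I$ of every $J_\phi$. During $I$ only one request is pending in all of $V$, so these waits are pairwise disjoint, even across different points. Since $V$ is always aligned, each satisfies $f(|I|)\le c^*(V,I)$. Thus $\sum_\phi w(J_\phi)\le\mathrm{OPT}$, and the time cost is at most $3\delta(2N+k)+C\cdot\mathrm{OPT}$.

Together with (3), this gives
$$\mathrm{ALG}\le7\delta N+3k\delta+C\cdot\mathrm{OPT}\le57\,Ck\cdot\mathrm{OPT}+17k\delta .$$
This already shows that $\mathcal A$ is $O(k)$-competitive.

*The additive term.* If $\mathrm{OPT}\ge\delta$, the last bound is at most $74\,Ck\cdot\mathrm{OPT}$. If $\mathrm{OPT}<\delta$, then $\mathcal A^*$ makes no external match, so all points stay aligned until $\mathcal A$ makes one. By (2), every timer stays below $\delta$ until then, so $\mathcal A$ never does. Summing (2) over the points gives $\mathrm{ALG}\le\mathrm{OPT}$. ∎

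## 5 Lower Bounds

We use the request streams of [12], and obtain both bounds by varying the order in which the streams stop.

**Proof of Theorem 2.** Assume $k\ge2$. Fix $T$ with $f(T)\ge2k\delta$, and an even integer $n$. The instance consists of $m$ *blocks*, separated by idle periods of length $T$.

A block starts with one request at a point $v_0$. This point is *closed*, and all others are *open*. Then come $k-1$ stages of length $T$. In a stage that starts at time $s$, every open point receives requests at the times $s+jT/n$, $1\le j\le n$. At the end of each stage one open point is closed. The point closed last receives one extra request, $T/n$ after the last stage.

*Offline cost.* Match the request at $v_0$ with the first request at the point closed last. Match all other requests internally, in consecutive pairs. A block then costs at most $\delta+k^2nf(T/n)$. This tends to $\delta$ as $n\to\infty$, because $f(0)=f'(0)=0$.

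*Online cost.* Split the total cost of each match equally between its two requests. A block becomes *slow* once one of its requests has waited for time $T$ or has been matched with a request of an earlier block. In either case the match of that request costs at least $f(T)$, so the share of a slow block is at least $k\delta$.

Consider the end of a stage, just before a point is closed. The block has an odd number of requests at closed points, and all of them arrived at least $T$ ago. Unless the block is slow, they have all been matched within the block. Hence one of them has been matched with a request at an open point; call such a point *linked*.

Call the stage a *hit* if the block is slow at its end, or if the point now closed is linked. In a block that never becomes slow, distinct hits give distinct external matches, since a match is counted only when the later of its two points is closed. So every block has share at least $\delta$ times its number of hits.

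Against a deterministic algorithm, close a linked point whenever there is one. Then all $k-1$ stages are hits. Against a randomized algorithm, close a uniformly random open point, independently of the algorithm. A stage with $j$ open points is then a hit with probability at least $1/j$.

Let $h=k-1$ in the first case and $h=\sum_{j=1}^{k-1}1/j$ in the second. Averaging over the instance in the second case, an $a$-competitive algorithm satisfies
$$mh\delta\le a\,m\bigl(\delta+k^2nf(T/n)\bigr)+b .$$
Letting $m\to\infty$ and then $n\to\infty$ gives $a\ge h$. ∎

## 6 Conclusion

The proof of Theorem 1 uses only (1) and the fact that $f$ is continuous, increasing and unbounded, with $f(0)=0$. It therefore covers every convex $f\ge0$, not identically zero, such that $f(0)=0$ and $f(2t)\le Df(t)$ for some constant $D$ and all $t$. To verify (1), put $\eta=1/(2D)$. Convexity gives
$$f((1+\eta)x)\le(1-\eta)f(x)+\eta f(2x)\le\tfrac32f(x),$$
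and repeated doubling gives $f((1+1/\eta)y)\le Cf(y)$ with $C=D^{\lceil\log_2(1+2D)\rceil}$. The concavity of $\ln f$, assumed for the extension stated in [12], is not needed.

The $O(k\Delta)$ bound of [12] also follows. On a $k$-point metric of aspect ratio $\Delta$, run $\mathcal A$ with $\delta$ equal to the diameter. Raising every nonzero distance to $\delta$ does not lower the cost of $\mathcal A$, and it multiplies the optimum by at most $\Delta$. Now apply Theorem 1.

Liu et al. [12] conjecture that randomization achieves ratio $O(\log k)$. We have not addressed that question here.
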